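\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{propA}{Proposition A}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\restr}{\operatorname{restr}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\Opt}{\mathrm{OptGeo}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
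\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title[Optimal maps in branching spaces]{Optimal maps in branching spaces with the measure contraction property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cavalletti and Mondino proved that an essentially non-branching $\MCP(K,N)$ space has an optimal map from each absolutely continuous measure to any second marginal, and that the interpolation obeys the $\MCP(K,N)$ inequality. In this note the space is allowed to branch. We show that an interpolation obeying that inequality exists in every $\MCP(K,N)$ space. Optimal maps exist, and are generic among optimal plans, once the contraction can be performed along one closed, essentially non-branching family of geodesics. If the geodesics of the family are determined by their endpoints, one of these maps obeys the inequality. An example shows that weak essential non-branching is not enough.
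\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\sfd)$ be a complete separable metric space and let $\mu_0,\mu_1$ belong to the set $\P_2(X)$ of Borel probability measures with finite second moment. The quadratic transport problem asks for
\begin{equation}\label{E:W2}
W_2^2(\mu_0,\mu_1)=\min_{\pi}\int_{X\times X}\sfd^2(x,y)\,\pi(dxdy),
\end{equation}
where $\pi$ ranges over the couplings of $\mu_0$ and $\mu_1$. If a minimiser has the form $(Id,T)_\sharp\mu_0$, then $T$ is called an optimal map. A map cannot split an atom, so some assumption on $\mu_0$ is needed. The customary one is absolute continuity with respect to a reference measure $\mm$.

Optimal maps were found by Brenier \cite{Brenier} in Euclidean space and by McCann \cite{McCann} on Riemannian manifolds. For metric measure spaces, the results closest to this note are due to
\begin{itemize}
\item[-] Gigli \cite{Gigli} for non-branching $\CD(K,N)$ spaces, and Cavalletti and Huesmann \cite{CH} for non-branching spaces with a weak contraction property;
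\item[-] Rajala and Sturm \cite{RS} for strong $\CD(K,\infty)$ spaces, and Gigli, Rajala and Sturm \cite{GRS} for $\RCD^*(K,N)$ spaces;
\item[-] Cavalletti and Mondino \cite[Theorem 1.1]{CM} for essentially non-branching $\MCP(K,N)$ spaces: if $\mu_0\ll\mm$, the optimal dynamical plan is unique, is given by a map, and satisfies \eqref{E:entropy} and \eqref{E:Linfty} below;
\item[-] Kell \cite{Kell}, who replaced $\MCP(K,N)$ by qualitative non-degeneracy, and proved that essential non-branching is necessary for \emph{every} optimal plan to be induced by a map;
\item[-] Schultz \cite{Sch1,Sch2} for very strict $\CD$ spaces. These may branch, but any two absolutely continuous measures are required to be joined by a plan all of whose weighted restrictions satisfy the $\CD$ inequality.
\end{itemize}

In a branching space one can therefore only ask that \emph{some} optimal plan be induced by a map. This holds for every norm on $\R^n$ \cite{BB}; see also \cite{CDS,LMX}. It fails in the $\MCP(0,3)$ space of Ketterer and Rajala \cite{KR} and in the $\CD(0,\infty)$ space of Magnabosco \cite{Mag}.

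We show that for existence the hypotheses of \cite{CM} need only be imposed on one family $\G$ of geodesics, such as the straight segments of a normed space. The other geodesics may branch freely. The definitions are in Section \ref{S:prel}.

\begin{theorem}\label{T:main}
Let $(X,\sfd,\mm)$ be essentially non-branching and satisfy $\MCP(K,N)$ along an admissible family $\G\subset\Geo(X)$. Let $\mu_0,\mu_1\in\P_2(X)$ with $\mu_0=\rho_0\mm$.
\begin{enumerate}
\item The plans given by a map form a dense $G_\delta$ subset of $\Opt(\mu_0,\mu_1)$. In particular there is an optimal map from $\mu_0$ to $\mu_1$.
\item Suppose also that $X$ is essentially uniquely geodesic along $\G$. Then there is $\nu\in\Opt(\mu_0,\mu_1)$, given by a map, such that for every $t\in(0,1)$ one has $(\ee_t)_\sharp\nu=\rho_t\mm$ and
\begin{equation}\label{E:entropy}
\int\rho_t^{1-1/N}\,d\mm\ \geq\ \int\tau_{K,N}^{(1-t)}(\sfd(\gamma_0,\gamma_1))\,\rho_0(\gamma_0)^{-1/N}\,\nu(d\gamma).
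\end{equation}
If $D=\diam(\supp\mu_0\cup\supp\mu_1)$ is finite, then also
\begin{equation}\label{E:Linfty}
\|\rho_t\|_{L^\infty(\mm)}\leq(1-t)^{-N}e^{Dt\sqrt{(N-1)K^-}}\,\|\rho_0\|_{L^\infty(\mm)},
\end{equation}
where $K^-=\max\{-K,0\}$.
\end{enumerate}
\end{theorem}

For $\G=\Geo(X)$ the hypotheses of either part describe exactly the spaces of \cite{CM}. Other choices of $\G$ cover all finite-dimensional normed spaces, all Hilbert geometries, and $\ell^1$- and $\ell^\infty$-products of non-branching $\MCP$ spaces (Corollary \ref{C:examples}). The geodesics used by the optimal map need not belong to $\G$.

The second theorem makes no assumption on branching.

\begin{theorem}\label{T:all}
Let $(X,\sfd,\mm)$ satisfy $\MCP(K,N)$ and let $\mu_0=\rho_0\mm\in\P_2(X)$.
\begin{enumerate}
\item For every $\mu_1\in\P_2(X)$ there is $\nu\in\Opt(\mu_0,\mu_1)$ such that, for every $t\in(0,1)$, one has $(\ee_t)_\sharp\nu=\rho_t\mm$, the inequality \eqref{E:entropy} and, if $D<\infty$, the bound \eqref{E:Linfty}.
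\item If $\mu_0$ and $\mu_1$ are joined by only one geodesic of $(\P_2(X),W_2)$, then $\Opt(\mu_0,\mu_1)$ has a single element, and it is given by a map.
\item For every $\mu_1$ in a dense $G_\delta$ subset of $(\P_2(X),W_2)$, the minimiser in \eqref{E:W2} is unique and induced by a map.
\end{enumerate}
\end{theorem}

So the estimates of \cite{CM} hold, with the same constants, under $\MCP(K,N)$ alone. The whole conclusion of \cite[Theorem 1.1]{CM} holds for a given pair of marginals if and only if they are joined by a unique $W_2$-geodesic.

One might expect optimal maps in every $\MCP$ space that is \emph{weakly essentially non-branching} \cite{Mag}, meaning that any two absolutely continuous measures are joined by some optimal dynamical plan concentrated on a non-branching set. The Appendix disproves this. We do not claim that the hypotheses of Theorem \ref{T:main} are necessary, and we do not know whether the additional one in part (2) can be dropped.

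Several ingredients of the proofs are known. We approximate $\mu_1$ by Dirac masses as in \cite{FJ,CH,CM}; what is added is that a generic choice of the atoms makes non-branching unnecessary. The overlap of two transports at small times is Gigli's argument \cite{Gigli}. The exchange of geodesics at a crossing, and the comparison of forward and backward estimates used for Theorem \ref{T:all}(2), come from Rajala and Sturm \cite{RS}; see also \cite{Sch2}. In our setting a crossing is not a contradiction. It produces a perturbation of an optimal plan that is small weakly but not strongly, and we conclude by the Baire category method for differential inclusions, as in \cite{Kir,DS}.

\section{Preliminaries}\label{S:prel}

From now on $(X,\sfd)$ is a proper geodesic space with more than one point, and $\mm$ is a Borel measure with full support, finite on bounded sets. We write $|\lambda|$ for the mass of a non-negative measure, and $A^r$ for the closed $r$-neighbourhood of a set $A$.

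The set $\Geo(X)$ of constant speed minimising geodesics $\gamma:[0,1]\to X$ carries the uniform distance. We put $\ee_t(\gamma)=\gamma_t$ and $\ell(\gamma)=\sfd(\gamma_0,\gamma_1)$, and $\restr_s^t\gamma$ is $\gamma|_{[s,t]}$ reparametrised on $[0,1]$. An \emph{optimal dynamical plan} from $\mu_0$ to $\mu_1$ is a measure $\nu$ on $\Geo(X)$ such that $(\ee_0,\ee_1)_\sharp\nu$ is a minimiser in \eqref{E:W2}. Their set $\Opt(\mu_0,\mu_1)$ carries the weak topology. The same terms are used for finite measures of equal mass.

We write $\nu=\int\nu_x\,\mu_0(dx)$ for the disintegration with respect to $\ee_0$. The plan $\nu$ is \emph{given by a map} if $\mu_0$-almost every $\nu_x$ is a Dirac mass.

The following facts are standard \cite[Chapters 4--7]{Vil}.
\begin{itemize}
\item[(P1)] A measure on curves from $\mu_0$ to $\mu_1$ belongs to $\Opt(\mu_0,\mu_1)$ if and only if its mean action $\iint|\dot\gamma_t|^2\,dt\,\nu(d\gamma)$ is at most $W_2^2(\mu_0,\mu_1)$. Hence, if $\nu$ is optimal and $\nu'\leq\nu$, then $(\restr_s^t)_\sharp\nu'$ is optimal. Replacing this piece by another optimal dynamical plan with the same marginals, and gluing at times $s$ and $t$, gives again an element of $\Opt(\mu_0,\mu_1)$.
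\item[(P2)] The support of a minimiser in \eqref{E:W2} is $\sfd^2$-cyclically monotone.
\item[(P3)] If $\mu_i^n\to\mu_i$ in $W_2$ and $\nu^n\in\Opt(\mu_0^n,\mu_1^n)$, then a subsequence of $\nu^n$ converges to an element of $\Opt(\mu_0,\mu_1)$. In particular $\Opt(\mu_0,\mu_1)$ is compact.
\end{itemize}

\begin{lemma}\label{L:cross}
Let $\pi$ be a minimiser in \eqref{E:W2} and let $\gamma,\eta\in\Geo(X)$ satisfy $(\gamma_0,\gamma_1),(\eta_0,\eta_1)\in\supp\pi$. If $\gamma_t=\eta_t$ for some $t\in(0,1)$, then $\ell(\gamma)=\ell(\eta)$.
\end{lemma}

\begin{proof}
Put $a=\ell(\gamma)$ and $b=\ell(\eta)$. By (P2) and the triangle inequality,
\[
a^2+b^2\leq(ta+(1-t)b)^2+(tb+(1-t)a)^2=a^2+b^2-2t(1-t)(a-b)^2.\qedhere
\]
\end{proof}

Fix continuous functions $h_k:X\to[0,1]$, $k\geq1$, that separate points. For $s\in(0,1]$ consider the conditional variance
\[
V_{k,s}(\nu)=\int h_k(\gamma_s)^2\,\nu(d\gamma)-\int\Big(\int h_k(\gamma_s)\,\nu_x(d\gamma)\Big)^2\mu_0(dx)\geq0.
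\]
The coupling $(\ee_0,\ee_s)_\sharp\nu$ is induced by a map exactly when $V_{k,s}(\nu)=0$ for all $k$. The plan $\nu$ is given by a map exactly when this holds for all rational $s$.

\begin{lemma}\label{L:weak}
Let $\nu^n\to\nu$ weakly in $\P(\Geo(X))$, with $(\ee_0)_\sharp\nu^n\leq2\mu_0$. Then
\[
\int g(\gamma_0)F(\gamma)\,\nu^n(d\gamma)\to\int g(\gamma_0)F(\gamma)\,\nu(d\gamma)
\]
for $g$ bounded Borel and $F$ bounded continuous. If $(\ee_s)_\sharp\nu^n$ does not depend on $n$, one may also take $F=1_B\circ\ee_s$ with $B$ Borel. Moreover, each $V_{k,s}$ is upper semicontinuous on the set of measures with initial marginal $\mu_0$.
\end{lemma}

\begin{proof}
For the first two claims, approximate $g$ in $L^1(\mu_0)$ and $1_B$ in $L^1((\ee_s)_\sharp\nu)$ by uniformly bounded continuous functions. If all initial marginals equal $\mu_0$, the functions $x\mapsto\int h_k(\gamma_s)\,\nu^n_x(d\gamma)$ therefore converge weakly in $L^2(\mu_0)$. The last claim follows from the weak lower semicontinuity of the norm.
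\end{proof}

A set of geodesics is \emph{non-branching} if two of its members that agree on some $[0,t]$, $t>0$, are equal. Following \cite{RS}, the space is \emph{essentially non-branching} if each optimal dynamical plan between absolutely continuous measures is concentrated on such a set. Here is the version relative to a family.

\begin{definition}\label{D:family}
A family $\G\subset\Geo(X)$ is \emph{admissible} if it is closed and $\restr_s^t(\G)\subset\G$ for $0\leq s<t\leq1$. Below, $\nu$ ranges over the optimal dynamical plans concentrated on $\G$.
\begin{itemize}
\item[-] $X$ is \emph{essentially non-branching along $\G$} if, whenever $(\ee_0)_\sharp\nu\ll\mm$, $(\ee_1)_\sharp\nu\ll\mm$ and $t\in(0,1)$, the map $(\ee_0,\ee_t)$ is injective on a Borel set of full $\nu$-measure.
\item[-] $X$ is \emph{essentially uniquely geodesic along $\G$} if, whenever $(\ee_0)_\sharp\nu\ll\mm$, the map $(\ee_0,\ee_1)$ is injective on a Borel set of full $\nu$-measure.
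\end{itemize}
\end{definition}

\begin{remark}\label{R:family}
(a) For $\G=\Geo(X)$ the first condition is equivalent to essential non-branching. It implies the latter by intersecting over rational $t$. Conversely, make the past and the future of $\gamma$ conditionally independent given $\gamma_t$. The resulting plan and its time reversal are optimal, hence concentrated on non-branching sets. So both past and future are functions of $\gamma_t$; this is the mixing argument of \cite{RS}. In an essentially non-branching $\MCP(K,N)$ space the second condition also holds, by \cite{CM}.

(b) In the first condition, the assumption $(\ee_1)_\sharp\nu\ll\mm$ may be replaced by $(\ee_T)_\sharp\nu\ll\mm$ for all $T<1$. It suffices to apply the definition to $(\restr_0^T)_\sharp\nu$ along a sequence $T\uparrow1$.
\end{remark}

\subsection{Curvature conditions}
Let $K\in\R$ and $1<N<\infty$. Let $\mathsf s(\theta)$ be $\sin(\theta\sqrt{K/(N-1)})$, $\theta$, or $\sinh(\theta\sqrt{-K/(N-1)})$, according as $K$ is positive, zero or negative. For $t\in(0,1)$ set
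\[
\tau_{K,N}^{(t)}(\theta)=t^{1/N}\Big(\frac{\mathsf s(t\theta)}{\mathsf s(\theta)}\Big)^{1-1/N},\qquad\beta_t(\theta)=\tau_{K,N}^{(1-t)}(\theta)^N,
\]
with $\tau^{(t)}_{K,N}(0)=t$, and $\tau^{(t)}_{K,N}(\theta)=\infty$ if $K\theta^2\geq(N-1)\pi^2$. The function $\beta_t:[0,\infty)\to(0,\infty]$ is continuous. The elementary estimate recalled in \cite[Section 2.1]{CM} gives
\begin{equation}\label{E:kappa}
\beta_t(\theta)\geq\kappa_D(t):=(1-t)^Ne^{-Dt\sqrt{(N-1)K^-}}\qquad\text{for }\theta\leq D.
\end{equation}

\begin{definition}\label{D:MCP}
The space satisfies \emph{$\MCP(K,N)$ along $\G$} if, for every $o\in X$ and every bounded Borel set $A$ with $\mm(A)>0$, there is $\sigma\in\Opt(\mm\llcorner_A,\mm(A)\delta_o)$ concentrated on $\G$ such that
\[
(\ee_t)_\sharp\big(\beta_t(\ell)\,\sigma\big)\leq\mm\qquad\text{for all }t\in(0,1).
\]
\end{definition}

For $\G=\Geo(X)$ this is Ohta's $\MCP(K,N)$ \cite{Ohta}, in the form recalled in the Appendix of \cite{CM}, tested on bounded sets. As noted there, it follows from the entropy formulation used in the body of \cite{CM} by \cite[Section 5]{Raj}, with no non-branching assumption. Our results thus apply to either definition.

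\section{Good geodesics towards an arbitrary measure}\label{S:good}

In this section and the next, $X$ satisfies $\MCP(K,N)$ along an admissible family $\G$, and $\mu_0=\rho_0\mm$ and $\mu_1$ belong to $\P_2(X)$. Non-branching is not assumed.

\begin{definition}
A plan $\nu\in\Opt(\mu_0,\mu_1)$ is \emph{good} if
\begin{equation}\label{E:good}
(\ee_t)_\sharp\Big(\frac{\beta_t(\ell(\gamma))}{\rho_0(\gamma_0)}\,\nu(d\gamma)\Big)\leq\mm\qquad\text{for all }t\in(0,1).
\end{equation}
\end{definition}

\begin{lemma}\label{L:good}
If $\nu$ is good and $t\in(0,1)$, then $(\ee_t)_\sharp\nu=\rho_t\mm$ and \eqref{E:entropy} holds. If $\ell\leq D$ $\nu$-almost everywhere, then \eqref{E:Linfty} holds and
\begin{equation}\label{E:volume}
\mm(\{\rho_t>0\})\geq\kappa_D(t)\,\mm(\{\rho_0>0\}).
\end{equation}
\end{lemma}

\begin{proof}
The weight $w(\gamma)=\beta_t(\ell(\gamma))/\rho_0(\gamma_0)$ is positive, so $(\ee_t)_\sharp\nu\ll\mm$. Let $\bar w(z)$ be the conditional expectation of $w$ given $\gamma_t=z$. Then \eqref{E:good} says that $\bar w\rho_t\leq1$. By Jensen's inequality,
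\[
\int w^{1/N}\,d\nu\leq\int\bar w^{1/N}\rho_t\,d\mm\leq\int\rho_t^{1-1/N}\,d\mm,
\]
which is \eqref{E:entropy}. If $\ell\leq D$, then $\bar w\geq\kappa_D(t)/\|\rho_0\|_{L^\infty}$ by \eqref{E:kappa}, which gives \eqref{E:Linfty}. Finally, $\kappa_D(t)\mm(\{\rho_0>0\})\leq\int w\,d\nu\leq\mm(\{\rho_t>0\})$.
\end{proof}

Call a finitely supported probability measure \emph{generic} if, for any two distinct atoms $y,y'$, the bisector $\{z:\sfd(z,y)=\sfd(z,y')\}$ is $\mm$-negligible.

\begin{theorem}\label{T:good}
There is a good plan $\nu\in\Opt(\mu_0,\mu_1)$ concentrated on $\G$.
\end{theorem}

\begin{proof}
{\bf Step 1.} Generic measures are dense in $\P_2(X)$.

Suppose that a sphere with centre $o$ and radius $r>0$ had positive measure. By Definition \ref{D:MCP}, so would each concentric sphere of radius $(1-t)r$, $t\in(0,1)$. This is impossible, because balls have finite measure. Every point lies on a sphere of positive radius, so points are negligible too.

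Integrating first in $y'$, we find that $\{(z,y,y'):\sfd(z,y)=\sfd(z,y')\}$ is $\mm^{\otimes3}$-negligible. Hence, for $\mm^{\otimes k}$-almost every $(y_1,\dots,y_k)$, all the bisectors are negligible. Such tuples are dense in $X^k$, since $\mm$ has full support.
\medskip

{\bf Step 2.} The case where $\mu_0$ has bounded support and $\mu_1$ is generic.

Let $y_j$ be the atoms of $\mu_1$. Let $\pi=\sum_j(f_j\mu_0)\otimes\delta_{y_j}$ be a minimiser in \eqref{E:W2}, where $0\leq f_j\leq1$. Let $\sigma^j$ be given by Definition \ref{D:MCP} for $o=y_j$ and the bounded set $A=\{\rho_0>0\}\cap\supp\mu_0$. Put
\[
\nu=\sum_j\big((f_j\rho_0)\circ\ee_0\big)\,\sigma^j.
\]
Then $\nu$ is concentrated on $\G$ and $(\ee_0,\ee_1)_\sharp\nu=\pi$.

The left-hand side of \eqref{E:good} is the sum of the measures $\xi_j=(\ee_t)_\sharp\big((f_j\circ\ee_0)\beta_t(\ell)\sigma^j\big)$. Each $\xi_j$ is at most $\mm$, and is concentrated on the compact set
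\[
Z_j=\{\gamma_t:\gamma\in\Geo(X),\ (\gamma_0,\gamma_1)\in\supp\pi,\ \gamma_1=y_j\}.
\]
By Lemma \ref{L:cross}, for $i\neq j$ the set $Z_i\cap Z_j$ lies in the bisector of $y_i$ and $y_j$. It is therefore negligible, and $\sum_j\xi_j\leq\mm$.
\medskip

{\bf Step 3.} The general case.

Let $\mu_0^n=c_n\mu_0\llcorner_{B_n}$, where the balls $B_n$ increase to $X$ and the normalising constants $c_n\leq2$ tend to $1$. Choose generic measures $\mu_1^n\to\mu_1$ in $W_2$, and let $\nu^n$ be given by Step 2. By (P3) we may assume that $\nu^n\to\nu\in\Opt(\mu_0,\mu_1)$. Since $\G$ is closed, $\nu$ is concentrated on $\G$.

For $0\leq\psi\in C_c(X)$ and $k\in\N$ we have
\[
\int\psi(\gamma_t)\min\{k,\beta_t(\ell(\gamma))\}\min\{k,1/\rho_0(\gamma_0)\}\,\nu^n(d\gamma)\leq c_n\int\psi\,d\mm.
\]
Let $n\to\infty$, using Lemma \ref{L:weak}, and then let $k\to\infty$. This gives \eqref{E:good}.
\end{proof}

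For Theorem \ref{T:main}(2) we need a good plan all of whose parts are strongly continuous at time $0$. We obtain one by averaging good plans that are given by maps but have other final marginals, in the spirit of Choquet's theorem.

\begin{proposition}\label{P:regular}
Suppose that $X$ is essentially uniquely geodesic along $\G$. Then there is a good plan $\nu\in\Opt(\mu_0,\mu_1)$, concentrated on $\G$, such that
\begin{equation}\label{E:TV}
\lim_{t\to0}\|(\ee_t)_\sharp\nu'-(\ee_0)_\sharp\nu'\|_{TV}=0\qquad\text{for every }0\leq\nu'\leq\nu.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1.} A decomposition of $\mu_1$.

Among probability measures on $\G$ with initial marginal $\mu_0$, condition \eqref{E:good} is closed, by Step 3 above, and optimality is a Borel condition. So Theorem \ref{T:good} and von Neumann's selection theorem give a universally measurable map $\lambda\mapsto\nu^\lambda$ on $\P_2(X)$, where $\nu^\lambda\in\Opt(\mu_0,\lambda)$ is good and concentrated on $\G$.

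Consider the probability measures $p$ on $\P(X)$ such that
\begin{equation}\label{E:p}
\int\lambda\,p(d\lambda)=\mu_1,\qquad\int W_2^2(\mu_0,\lambda)\,p(d\lambda)\leq W_2^2(\mu_0,\mu_1).
\end{equation}
Their set contains $\delta_{\mu_1}$. It is tight because the barycentre is fixed, and it is closed because $W_2^2(\mu_0,\cdot)$ is weakly lower semicontinuous. Let $p$ maximise on this set the continuous functional
\[
J(p)=\int\sum_k2^{-k}\Big(\int h_k\,d\lambda\Big)^2p(d\lambda).
\]

Fix $k$ and put $u^\lambda(\gamma)=h_k(\gamma_1)-\int h_k\circ\ee_1\,d\nu^\lambda_{\gamma_0}\in[-1,1]$. The measures $(1\pm u^\lambda)\nu^\lambda$ are probability measures with initial marginal $\mu_0$. Their final marginals $\lambda^\pm$ satisfy $\lambda^++\lambda^-=2\lambda$ and
\begin{gather*}
W_2^2(\mu_0,\lambda^+)+W_2^2(\mu_0,\lambda^-)\leq2W_2^2(\mu_0,\lambda),\\
\int h_k\,d\lambda^\pm=\int h_k\,d\lambda\pm V_{k,1}(\nu^\lambda).
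\end{gather*}
Hence $p'=\frac12\int(\delta_{\lambda^+}+\delta_{\lambda^-})\,p(d\lambda)$ satisfies \eqref{E:p}. Using convexity for the terms of $J$ with index other than $k$, we get
\[
J(p')\geq J(p)+2^{-k}\int V_{k,1}(\nu^\lambda)^2\,p(d\lambda).
\]
By maximality, for $p$-almost every $\lambda$ all the $V_{k,1}(\nu^\lambda)$ vanish, so that $(\ee_0,\ee_1)_\sharp\nu^\lambda$ is induced by a map. Since $X$ is essentially uniquely geodesic along $\G$, the plan $\nu^\lambda$ is then given by a map.
\medskip

{\bf Step 2.} Strong continuity.

Set $\nu=\int\nu^\lambda\,p(d\lambda)$. It belongs to $\Opt(\mu_0,\mu_1)$ by \eqref{E:p}, it is concentrated on $\G$, and it inherits \eqref{E:good}. Every $\nu'\leq\nu$ has the form $\int F\nu^\lambda\,p(d\lambda)$ for a Borel function $0\leq F\leq1$. By dominated convergence it suffices to prove \eqref{E:TV} for a good plan $\omega$ given by a map.

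The parts of $\omega$ have the form $(g\circ\ee_0)\omega$, and we claim that $(\ee_t)_\sharp((g\circ\ee_0)\omega)\to g\mu_0$ in total variation for every $g\in L^1(\mu_0)$. The left-hand side is linear in $g$ and has norm at most $\|g\|_{L^1(\mu_0)}$. By density we may therefore take $g=1_A/\rho_0$, where $A\subset\{\rho_0>0\}$ is compact and the geodesics starting in $A$ have length at most some $D$.

For this $g$, both $(\ee_t)_\sharp((g\circ\ee_0)\omega)$ and $\mm\llcorner_A$ have mass $\mm(A)$. By \eqref{E:good} both are at most $\kappa_D(t)^{-1}\mm\llcorner_{A^{Dt}}$, whose mass tends to $\mm(A)$ as $t\to0$. The claim follows.
\end{proof}

\section{Exchanging mass at small times}

Let $\nu^1,\nu^2$ be finite measures on $\Geo(X)$ and let $t\in(0,1)$. Denote by $\nu^{i,z}$ the disintegration of $\nu^i$ with respect to $\ee_t$, and define
\[
\Lambda_t(\nu^1,\nu^2)=\int\nu^{1,z}\otimes\nu^{2,z}\,\alpha(dz),\qquad\alpha=(\ee_t)_\sharp\nu^1\wedge(\ee_t)_\sharp\nu^2.
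\]
This measure has mass $|\alpha|$ and is concentrated on pairs $(\gamma,\eta)$ with $\gamma_t=\eta_t$. Its marginals are at most $\nu^1$ and $\nu^2$.

The first lemma says that a plan which splits mass can be modified so that its two branches cross.

\begin{lemma}\label{L:branches}
Let $\nu\in\Opt(\mu_0,\mu_1)$ and let $C_1,C_2$ be disjoint compact sets. Let $E$ be a Borel set with $\mu_0(E)>0$ on which $\nu_x(\{\gamma_1\in C_i\})>0$ for $i=1,2$. Then there are $\hat\nu\in\Opt(\mu_0,\mu_1)$ and measures $\nu^1,\nu^2$ concentrated on $\G$, with $\nu^1+\nu^2\leq\hat\nu$, such that:
\begin{enumerate}
\item[(a)] $\nu^i$-almost every geodesic goes from $E$ to $C_i$, and $(\ee_t)_\sharp\nu^i\ll\mm$ for $t<1$;
\item[(b)] $\hat\nu_x(\{\gamma_1\in B\})=\nu_x(\{\gamma_1\in B\})$ almost everywhere, for every Borel set $B$ with $C_1\subset B\subset X\setminus C_2$;
\item[(c)] $\liminf_{t\to0}|\Lambda_t(\nu^1,\nu^2)|>0$.
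\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\theta>0$ and a compact set $A\subset E$ with $\mm(A)>0$ on which $\rho_0(x)\nu_x(\{\gamma_1\in C_i\})\geq\theta$ for $i=1,2$. The measures
\[
\omega^i=\theta\int_A\frac{\nu_x\llcorner_{\{\gamma_1\in C_i\}}}{\nu_x(\{\gamma_1\in C_i\})}\,\mm(dx)
\]
have initial marginal $\theta\mm\llcorner_A$, and $\omega^1+\omega^2\leq\nu$. Let $\nu^i$ be a good plan on $\G$ with the same initial and final marginals as $\omega^i$. Put $\hat\nu=\nu-\omega^1-\omega^2+\nu^1+\nu^2$. This plan is optimal by (P1), and (a) and (b) hold.

Let $D=\diam(A\cup C_1\cup C_2)$. The densities $\rho^i_t$ of $(\ee_t)_\sharp\nu^i$ vanish outside $A^{Dt}$ and are at most $\theta/\kappa_D(t)$. Hence
\[
\int\min\{\rho_t^1,\rho_t^2\}\,d\mm=2\theta\mm(A)-\int\max\{\rho_t^1,\rho_t^2\}\,d\mm\geq2\theta\mm(A)-\frac{\theta\,\mm(A^{Dt})}{\kappa_D(t)}.
\]
The right-hand side tends to $\theta\mm(A)$, which proves (c).
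\end{proof}

A first consequence is a version of the metric Brenier theorem of \cite{AGS}.

\begin{proposition}\label{P:length}
There is a Borel function $L:X\to[0,\infty)$ such that $\ell(\gamma)=L(\gamma_0)$ for $\nu$-almost every $\gamma$, for every $\nu\in\Opt(\mu_0,\mu_1)$.
\end{proposition}

\begin{proof}
The average of two optimal plans is optimal. It is therefore enough to show, for each $\nu$, that $\ell$ is $\nu_x$-essentially constant for almost every $x$.

If not, there are $r<r'<R$ and a set $E$ with $\mu_0(E)>0$ on which $\nu_x(\{\ell<r\})$ and $\nu_x(\{r'<\ell<R\})$ are both positive. Put $h=(r'-r)/5$. We may assume that $E$ lies in a ball $B_h(\bar x)$. Apply Lemma \ref{L:branches} with
\[
C_1=\{\sfd(\bar x,\cdot)\leq r+h\},\qquad C_2=\{r'-h\leq\sfd(\bar x,\cdot)\leq R+h\}.
\]
For small $t$ the measure $\Lambda_t(\nu^1,\nu^2)$ is non-zero, and almost all of its pairs satisfy $\ell(\gamma)\leq r+2h<r'-2h\leq\ell(\eta)$. This contradicts Lemma \ref{L:cross}, applied to $(\ee_0,\ee_1)_\sharp\hat\nu$.
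\end{proof}

Given $s\in(0,1]$ and a Borel set $B\subset X$, put
\[
f_\nu(x)=f_\nu^{s,B}(x)=\nu_x(\{\gamma_s\in B\}).
\]
Crossings between geodesics with different starting points allow us to change this function by a definite amount.

\begin{lemma}\label{L:swap}
Let $\nu\in\Opt(\mu_0,\mu_1)$, let $0<t<s$, and let $\nu^1+\nu^2\leq\nu$. Suppose that $\nu^1$ is concentrated on $\{\gamma_s\in B\}$, that $\nu^2$ is concentrated on $\{\gamma_s\notin B\}$, and that $\gamma_0\neq\eta_0$ almost everywhere for $\Lambda=\Lambda_t(\nu^1,\nu^2)$. Then there is $\tilde\nu\in\Opt(\mu_0,\mu_1)$, with the same restrictions as $\nu$ to $[0,t]$ and to $[t,1]$, such that
\[
\|f_{\tilde\nu}-f_\nu\|_{L^1(\mu_0)}\geq\tfrac25|\Lambda|,\qquad W_1(\tilde\nu,\nu)\leq2t\,W_2(\mu_0,\mu_1).
\]
Here $W_1$ refers to the uniform distance on $\Geo(X)$.
\end{lemma}

\begin{proof}
Choose a finite Borel partition of $X$ such that $\gamma_0$ and $\eta_0$ lie in different cells on a set of $\Lambda$-measure at least $\frac45|\Lambda|$. Put each cell in a set $U$ independently with probability $\frac12$. For some outcome, the restriction $\Lambda'$ of $\Lambda$ to $\{\gamma_0\notin U,\ \eta_0\in U\}$ has mass at least $|\Lambda|/5$. (A set of this kind is also used in \cite{RS,Sch1}.)

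Let $\gamma*\eta$ be the curve equal to $\gamma$ on $[0,t]$ and to $\eta$ on $[t,1]$, and set
\[
\tilde\nu=\nu+\int\big(\delta_{\gamma*\eta}+\delta_{\eta*\gamma}-\delta_\gamma-\delta_\eta\big)\,\Lambda'(d\gamma\,d\eta).
\]
This is a non-negative measure with the same restrictions as $\nu$ to $[0,t]$ and to $[t,1]$. So it is optimal, by (P1). Moreover
\[
(f_{\tilde\nu}-f_\nu)\mu_0=\int(\delta_{\eta_0}-\delta_{\gamma_0})\,\Lambda'(d\gamma\,d\eta).
\]
The two terms are concentrated on $U$ and on $X\setminus U$, so this measure has norm $2|\Lambda'|$.

Finally, couple $\nu$ and $\tilde\nu$ so that coupled geodesics agree on $[t,1]$. They have the same length $\ell$ and are at distance at most $2t\ell$, which gives the bound on $W_1$.
\end{proof}

\section{Main results}

We use Baire's theorem in the following form: a bounded lower semicontinuous function on a compact metric space is continuous at the points of a dense $G_\delta$ set. Recall also that in $L^2$, weak convergence together with convergence of the norms implies strong convergence.

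\begin{theorem}\label{T:exist}
Let $X$ be essentially non-branching and satisfy $\MCP(K,N)$ along an admissible family $\G$. For all $\mu_0,\mu_1\in\P_2(X)$ with $\mu_0\ll\mm$ there is an optimal map from $\mu_0$ to $\mu_1$.
\end{theorem}

\begin{proof}
{\bf Step 1.} For every Borel set $B$ there is $\nu\in\Opt(\mu_0,\mu_1)$ such that $f_\nu=f^{1,B}_\nu$ takes only the values $0$ and $1$.

By (P3) and Lemma \ref{L:weak}, the set $\mathcal F=\{f_\nu:\nu\in\Opt(\mu_0,\mu_1)\}$ is compact and metrisable in the weak topology of $L^2(\mu_0)$. Let $f_\nu$ be a continuity point of the norm on $\mathcal F$. Then every sequence in $\mathcal F$ that converges weakly to $f_\nu$ converges strongly.

Suppose that $0<f_\nu<1$ on a set of positive measure. By the inner regularity of $\mu_1$, there are compact sets $C_1\subset B$ and $C_2\subset X\setminus B$ to which Lemma \ref{L:branches} applies. We obtain $\hat\nu,\nu^1,\nu^2$ with $f_{\hat\nu}=f_\nu$.

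By Remark \ref{R:family}(b), the map $(\ee_0,\ee_t)$ is injective on a set of full $(\nu^1+\nu^2)$-measure. Almost every pair of $\Lambda_t(\nu^1,\nu^2)$ has $\gamma_t=\eta_t$ and $\gamma_1\neq\eta_1$, and therefore $\gamma_0\neq\eta_0$. Lemma \ref{L:swap}, applied to $\hat\nu$, gives optimal plans $\tilde\nu^t$ that converge to $\hat\nu$ as $t\to0$. So $f_{\tilde\nu^t}\to f_\nu$ weakly. On the other hand, Lemma \ref{L:branches}(c) gives $\liminf_{t\to0}\|f_{\tilde\nu^t}-f_\nu\|_{L^1(\mu_0)}>0$. This is a contradiction.
\medskip

{\bf Step 2.} Iteration.

Let $B_1,B_2,\dots$ be a base of the topology of $X$. We choose Borel sets $A_1,A_2,\dots$ such that each of the sets
\[
\mathcal K_k=\{\nu\in\Opt(\mu_0,\mu_1):1_{A_j}(\gamma_0)=1_{B_j}(\gamma_1)\ \ \nu\text{-a.e., for all }j\leq k\}
\]
is non-empty. This is clear for $k=0$.

Given $\nu\in\mathcal K_k$, split it according to the value of $(1_{B_j}(\gamma_1))_{j\leq k}$. The initial marginals of the pieces are concentrated on disjoint sets. Replace each non-zero piece by the plan that Step 1 provides for its marginals and for $B=B_{k+1}$. The sum still lies in $\mathcal K_k$, and under it $1_{B_{k+1}}(\gamma_1)$ is a function of $\gamma_0$. This defines $A_{k+1}$.

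The sets $\mathcal K_k$ decrease, and they are compact by (P3) and Lemma \ref{L:weak}. Let $\nu$ lie in all of them. For almost every $x$, the measure $(\ee_1)_\sharp\nu_x$ gives mass $0$ or $1$ to each $B_k$, so it is a Dirac mass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The plans given by a map are the common zeros of countably many non-negative upper semicontinuous functions $V_{k,s}$. So they form a $G_\delta$ set. Steps 1 and 2 prove that it is dense, and Steps 3 and 4 prove part (2).
\medskip

{\bf Step 1.} Plans with $(\ee_t)_\sharp\nu\ll\mm$ for all $t<1$ are dense in $\Opt(\mu_0,\mu_1)$.

Let $\ve>0$. By splitting a given plan $\nu$ into countably many parts, we may assume that it is concentrated within distance $\ve$ of one geodesic $\bar\gamma$. All optimal plans between its marginals then use geodesics of length at most $D=\ell(\bar\gamma)+2\ve$.

Put $u_0=0$, $u_n=1$ and $u_k=(k-\frac12)/n$ for $0<k<n$. Start from $\nu^0=\nu$. For $k=1,\dots,n$, obtain $\nu^k$ from $\nu^{k-1}$ by replacing its restriction to $[u_{k-1},k/n]$ with a good plan. This is possible because, by induction, the marginals of $\nu^k$ are absolutely continuous on $[0,k/n)$. In particular those of $\nu^n$ are so on $[0,1)$.

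For $t\in[u_{k-1},u_k]$ the plans $\nu^n$ and $\nu^k$ have the same marginal, and at time $k/n$ the plans $\nu^k$ and $\nu$ have the same marginal. Hence $\sfd(\gamma_t,\bar\gamma_t)\leq\ve+3D/n$ for $\nu^n$-almost every $\gamma$. For large $n$, the plan $\nu^n$ is thus concentrated within $2\ve$ of $\bar\gamma$.
\medskip

{\bf Step 2.} Each plan $\nu$ as in Step 1 is a limit of plans given by maps.

Put $t_k=k/n$ and let $q:X\to\N$ be a Borel map whose fibres have diameter at most $1/n$. We construct Borel maps $T_0=Id,T_1,\dots,T_n$ such that
\[
\big(q\circ T_0,\dots,q\circ T_{k-1},T_k\big)_\sharp\mu_0=\big(q\circ\ee_{t_0},\dots,q\circ\ee_{t_{k-1}},\ee_{t_k}\big)_\sharp\nu
\]
and $\int\sfd^2(T_{k-1},T_k)\,d\mu_0\leq n^{-2}W_2^2(\mu_0,\mu_1)$.

Suppose that $T_0,\dots,T_k$ are given, with $k<n$. For $a\in\N^{k+1}$ let
\[
A_a=\{x:q(T_j(x))=a_j\text{ for }j\leq k\},\qquad E_a=\{\gamma:q(\gamma_{t_j})=a_j\text{ for }j\leq k\}.
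\]
Then $(T_k)_\sharp(\mu_0\llcorner_{A_a})=(\ee_{t_k})_\sharp(\nu\llcorner_{E_a})\ll\mm$. Theorem \ref{T:exist} gives an optimal map $R_a$ from this measure to $(\ee_{t_{k+1}})_\sharp(\nu\llcorner_{E_a})$. The map $T_{k+1}$ equal to $R_a\circ T_k$ on each $A_a$ has both required properties.

Let $S(x)$ be a broken geodesic, chosen measurably, that passes through $T_k(x)$ at time $t_k$. By (P1), $S_\sharp\mu_0\in\Opt(\mu_0,\mu_1)$. Couple it with $\nu$ so that coupled geodesics $\gamma,\eta$ satisfy $q(\gamma_{t_k})=q(\eta_{t_k})$ for all $k$. Their distance is at most $(1+\ell(\gamma)+\ell(\eta))/n$. Letting $n\to\infty$ proves part (1).
\medskip

{\bf Step 3.} The choice of the plan in part (2).

Let $\nu$ be given by Proposition \ref{P:regular}. It suffices to find $\nu^*\in\Opt(\mu_0,\mu_1)$, given by a map, with $(\ee_t)_\sharp\nu^*=(\ee_t)_\sharp\nu$ for all $t$. Indeed $\nu$ satisfies \eqref{E:entropy} and \eqref{E:Linfty} by Lemma \ref{L:good}, and the right-hand side of \eqref{E:entropy} is the same for all optimal plans by Proposition \ref{P:length}.

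The part of $\nu$ that starts where $\nu_x$ is a Dirac mass can be left unchanged. Passing to the remaining part and normalising, we may assume that $\nu_x$ is not a Dirac mass for almost every $x$. The plan $\nu$ is still concentrated on $\G$, has absolutely continuous marginals for $t<1$, and satisfies \eqref{E:TV}.

Let $\mathcal Q_0$ be the set of plans in $\Opt(\mu_0,\mu_1)$ that have the same marginal as $\nu$ at every time, and the same restriction as $\nu$ to $[0,r]$ for some $r>0$. Its closure $\mathcal Q$ is compact, and every element of $\mathcal Q$ has the same marginals as $\nu$. By Lemma \ref{L:weak}, the maps $\omega\mapsto f_\omega^{s,B}$ are continuous from $\mathcal Q$ to $L^2(\mu_0)$ with the weak topology.

By Baire's theorem there is $\nu^*\in\mathcal Q$ at which these maps are strongly continuous, for all rational $s\in(0,1]$ and all $B$ in a countable base of $X$. We claim that each of these functions $f^{s,B}_{\nu^*}$ takes only the values $0$ and $1$. This implies that $\nu^*$ is given by a map.
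\medskip

{\bf Step 4.} Proof of the claim.

Suppose that it fails for some $s$ and $B$. The space $\Geo(X)$ has a countable base and the $\nu_x$ are not Dirac masses. So there are a Borel set $E\subset\Geo(X)$ and $\ve>0$ such that
\[
A=\{x:\ve<f_{\nu^*}(x)<1-\ve,\ \ \ve<\nu_x(E)<1-\ve\}
\]
has measure $a=\mu_0(A)>0$. By Remark \ref{R:family}(b), for each $t\in(0,1)$ there is a Borel set $H_t\subset X\times X$ such that $1_E(\gamma)=1_{H_t}(\gamma_0,\gamma_t)$ for $\nu$-almost every $\gamma$.

Choose $\omega^n\in\mathcal Q_0$ with $\omega^n\to\nu^*$. Then $f_{\omega^n}\to f_{\nu^*}$ strongly, so $A_n=A\cap\{\ve<f_{\omega^n}<1-\ve\}$ has measure at least $a/2$ for large $n$. Fix such an $n$, and take $r\in(0,s)$ such that $\omega^n$ and $\nu$ have the same restriction to $[0,r]$. Put $E'=\{\gamma:(\gamma_0,\gamma_r)\in H_r\}$. Then $\omega^n_x(E')=\nu_x(E)$ for almost every $x$, and for each $t\in(0,r]$,
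\begin{equation}\label{E:colour}
1_{E'}(\gamma)=1_{H_t}(\gamma_0,\gamma_t)\qquad\text{for }\omega^n\text{-almost every }\gamma.
\end{equation}

For $x\in A_n$ consider the $2\times2$ table of $\omega_x^n$-probabilities determined by the events $\{\gamma_s\in B\}$ and $E'$. All row sums and column sums exceed $\ve$. So on one of the two diagonals both entries are at least $\ve/2$: otherwise two entries smaller than $\ve/2$ would share a row or a column. The same diagonal works on a subset of $A_n$ of measure at least $a/4$.

Thus, with $E''$ equal either to $E'$ or to its complement, the measures
\[
\nu^1=\omega^n\llcorner_{\{\gamma_s\in B\}\cap E''},\qquad\nu^2=\omega^n\llcorner_{\{\gamma_s\notin B\}\setminus E''}
\]
satisfy $|(\ee_0)_\sharp\nu^1\wedge(\ee_0)_\sharp\nu^2|\geq\ve a/8$. On $[0,r]$ each of them coincides with a part of $\nu$. By \eqref{E:TV} there is therefore $t\in(0,\min\{r,1/n\})$ with $|\Lambda_t(\nu^1,\nu^2)|\geq\ve a/10$.

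Almost every pair of $\Lambda_t(\nu^1,\nu^2)$ has $\gamma_t=\eta_t$ and $1_{E'}(\gamma)\neq1_{E'}(\eta)$. By \eqref{E:colour}, it has $\gamma_0\neq\eta_0$. Lemma \ref{L:swap} now gives a plan $\tilde\omega^n$, which belongs to $\mathcal Q_0$ and satisfies
\[
W_1(\tilde\omega^n,\omega^n)\leq\frac2n\,W_2(\mu_0,\mu_1),\qquad\|f_{\tilde\omega^n}-f_{\omega^n}\|_{L^1(\mu_0)}\geq\frac{\ve a}{25}.
\]
Both $\omega^n$ and $\tilde\omega^n$ converge to $\nu^*$. This contradicts the strong continuity at $\nu^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}]
We take $\G=\Geo(X)$. Part (1) follows from Theorem \ref{T:good} and Lemma \ref{L:good}.
\medskip

{\bf Step 1.} Part (2).

Let $(\mu_t)$ be the unique $W_2$-geodesic. By part (1), $\mu_t\ll\mm$ for $t<1$. By convexity it suffices to show that every $\nu\in\Opt(\mu_0,\mu_1)$ is given by a map.

Suppose that $\nu$ is not. Then some $(\ee_0,\ee_T)_\sharp\nu$ is not induced by a map. The geodesic from $\mu_0$ to $\mu_T$ is also unique, so we may assume that $T=1$. There are then disjoint compact sets $C_1,C_2$, and a compact set $A\subset\{\rho_0>0\}$ with $\mm(A)>0$, such that $\nu_x(\{\gamma_1\in C_i\})>0$ on $A$. Put
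\[
E_i=\{\gamma_0\in A,\ \gamma_1\in C_i\},\qquad D=\diam(A\cup C_1\cup C_2).
\]
For a Borel set $E\subset E_1\cup E_2$ and $t<1$, let $P_t(E)$ be the set where the density of $(\ee_t)_\sharp(\nu\llcorner_E)$ is positive.

Let $0\leq s<t<1$. Replace $\nu\llcorner_E$ on $[s,1]$ by a good plan. By (P1) and the uniqueness of $(\mu_t)$, this changes none of the marginals of $\nu\llcorner_E$. The same is true if we replace it on $[0,t]$ by the time reversal of a good plan. So \eqref{E:volume} gives
\begin{equation}\label{E:twosided}
\begin{aligned}
\mm(P_t(E))&\geq\kappa_D\big(\tfrac{t-s}{1-s}\big)\,\mm(P_s(E)),\\
\mm(P_s(E))&\geq\kappa_D\big(\tfrac{t-s}{t}\big)\,\mm(P_t(E))\qquad\text{if }s>0.
\end{aligned}
\end{equation}

Let $O_t=P_t(E_1)\cap P_t(E_2)$. Up to negligible sets, $P_0(E_i)=A$ and $P_t(E_i)\subset A^{Dt}$. Hence the first inequality gives $\mm(O_a)>0$ for some small $a>0$. Since $C_1$ and $C_2$ are at positive distance, $\mm(O_b)=0$ for some $b\in(a,1)$. By subdividing $[a,b]$ we find $a\leq s<t\leq b$, with $t-s$ as small as we like, such that $\mm(O_s)>0$ and $\mm(O_t)=0$.

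Put $E_i'=E_i\cap\{\gamma_s\in O_s\}$. The sets $P_s(E_1')$, $P_s(E_2')$ and $P_s(E_1'\cup E_2')$ all equal $O_s$, while $P_t(E_1')\cap P_t(E_2')$ is negligible. By \eqref{E:twosided},
\begin{align*}
\mm(O_s)&\geq\kappa_D\big(\tfrac{t-s}{t}\big)\big[\mm(P_t(E_1'))+\mm(P_t(E_2'))\big]\\
&\geq2\,\kappa_D\big(\tfrac{t-s}{t}\big)\,\kappa_D\big(\tfrac{t-s}{1-s}\big)\,\mm(O_s).
\end{align*}
This is impossible when $t-s$ is small.
\medskip

{\bf Step 2.} Part (3).

By (P3) and Lemma \ref{L:weak}, the sets
\[
\{\mu_1\in\P_2(X):V_{k,1}(\nu)<1/j\ \text{ for all }\nu\in\Opt(\mu_0,\mu_1)\},\qquad j,k\geq1,
\]
are open. Their intersection consists of those $\mu_1$ for which every minimiser in \eqref{E:W2} is induced by a map. For such $\mu_1$ the minimiser is unique, by convexity.

If $\mu_1$ is generic, then almost every $x$ has pairwise distinct distances from the atoms of $\mu_1$. By Proposition \ref{P:length}, $\mu_1$ lies in the intersection. Generic measures are dense by Step 1 of the proof of Theorem \ref{T:good}.
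\end{proof}

\begin{corollary}
An $\MCP(K,N)$ space is essentially non-branching if and only if any two absolutely continuous measures in $\P_2(X)$ are joined by a unique $W_2$-geodesic.
\end{corollary}

\begin{proof}
The forward implication is \cite[Theorem 1.1]{CM}. The converse follows from Theorem \ref{T:all}(2), because a plan given by a map is concentrated on a non-branching set.
\end{proof}

Each of the following classes contains spaces that are not essentially non-branching.

\begin{corollary}\label{C:examples}
Theorem \ref{T:main} applies to the following spaces.
\begin{enumerate}
\item[(i)] $\R^n$, $n\geq2$, with any norm and Lebesgue measure. Both parts apply, with $(K,N)=(0,n)$.
\item[(ii)] Any bounded open convex subset of $\R^n$, with its Hilbert distance and Lebesgue measure. Both parts apply, with $(K,N)=(-2n,2n+1)$.
\item[(iii)] Any finite $\ell^p$-product, $1\leq p\leq\infty$, of non-branching spaces satisfying $\MCP(-k(N_i-1),N_i)$, $k\geq0$, with the product measure. Part (1) applies, with $N=\sum_iN_i$ and $K=-k(N-1)$. So does part (2) if the factors are uniquely geodesic.
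\end{enumerate}
\end{corollary}

\begin{proof}
In (i) and (ii) let $\G$ consist of the straight segments, run at constant speed. In (iii) let it consist of the curves all of whose components are geodesics. These families are admissible, and $(\ee_0,\ee_t)$ is injective on them for $0<t<1$. It is also injective for $t=1$ in the cases where part (2) is claimed. It remains to check Definition \ref{D:MCP}.

In (i), homotheties of ratio $1-t$ multiply volume by $(1-t)^n$.

In (ii), consider a line through $o$ that meets the boundary at Euclidean distance $a$ behind $o$ and $b$ ahead of it. The point at Euclidean distance $r$ ahead of $o$ has Hilbert distance $s=\frac12\log\frac{b(a+r)}{a(b-r)}$ from $o$. Equivalently,
\[
r=\sqrt{ab}\,\frac{\sinh s}{\cosh(s+s_0)},\qquad e^{2s_0}=a/b.
\]
In polar coordinates, Lebesgue measure along this ray is $r^{n-1}dr$, which is proportional to $h(s)\,ds$ with $h(s)=\sinh^{n-1}(s)\cosh^{-n-1}(s+s_0)$. We have
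\[
(\log h)'\leq(n-1)\coth s+n+1\leq2n\coth s.
\]
So the contraction $s\mapsto(1-t)s$ has Jacobian at least $(1-t)\big(\sinh((1-t)s)/\sinh s\big)^{2n}$, which is $\beta_t(s)$.

In (iii), enclose $A$ in a product of balls, take the product of the plans $\sigma$ of the factors, and restrict it to $\{\gamma_0\in A\}$. The ratio $\mathsf s((1-t)\theta)/\mathsf s(\theta)$ is the same function for all the factors and for the product. It is non-increasing in $\theta$ and at most $1-t$. Each component of $\gamma$ has length at most $\ell(\gamma)$, so the product of the coefficients of the factors is at least $\beta_t(\ell(\gamma))$.
\end{proof}

In case (i) the existence of an optimal map was already known \cite{BB}. For Hilbert geometries, see Ohta \cite{Ohta2} for curvature bounds in the smooth, strongly convex case, and Kobayashi \cite{Kob} for the distance cost.

\section*{Appendix}

Definition \ref{D:family} asks that a geodesic be determined by $\gamma_0$ and $\gamma_t$. We show that it is not enough for it to be determined by its restriction to $[0,t]$. The construction modifies that of Ketterer and Rajala \cite{KR}; the interpolation of relative heights also appears in \cite{Mag}.

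\begin{propA}
There is a compact space satisfying $\MCP(0,3)$ along an admissible family $\G$ which is a non-branching set and joins every pair of points, together with two absolutely continuous measures $\mu_0,\mu_1$ that admit no optimal map. In particular, a weakly essentially non-branching $\MCP$ space need not have optimal maps.
\end{propA}

\begin{proof}
Let $C\subset[0,1]$ be a compact nowhere dense set of positive measure containing $0$ and $1$. Put $w=0$ on $C$, and
\[
w(x)=\frac{(x-b)(c-x)}{4(c-b)}
\]
on each component $(b,c)$ of $[0,1]\setminus C$. Then $w$ is $\frac14$-Lipschitz and $w\leq\frac14\operatorname{dist}(\cdot,C)$.

Let $\Psi(x,a)=(x,aw(x))$ and $X=\Psi([0,1]^2)$, with the distance of the supremum norm. Let $\mm$ be the image under $\Psi$ of Lebesgue measure. Let $\G$ consist of the geodesics of $X$ that are either affine (type I) or images under $\Psi$ of affine curves in the square (type II). This family is admissible.
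\medskip

{\bf Step 1.} The family $\G$ joins all pairs of points, and $\MCP(0,3)$ holds along it.

We join $\Psi(x,a)$ to $o=\Psi(\bar x,\bar a)$ by a curve with first coordinate $x_t=(1-t)x+t\bar x$.

If $|x-\bar x|\leq2w(x)$, use the affine segment. It lies in $X$, because either $x=\bar x$ or both points lie in one component of $[0,1]\setminus C$, where $w$ is concave. Otherwise use $\Psi(x_t,(1-t)a+t\bar a)$. Its second coordinate has speed at most
\[
w(x_t)+\tfrac14|x-\bar x|\leq w(x)+\tfrac12|x-\bar x|\leq|x-\bar x|,
\]
so it is a geodesic.

For $x\neq\bar x$, the point at time $t$ is $\Psi(x_t,a_t)$, where $a_t$ is an affine function of $a$. Its slope is $1-t$ in the second case. In the first case it is
\[
(1-t)\frac{w(x)}{w(x_t)}\geq\frac{1-t}{1+t/2}\geq(1-t)^2.
\]
By Fubini's theorem, $(x,a)\mapsto(x_t,a_t)$ sends Lebesgue measure on the square to at most $(1-t)^{-3}$ times itself. This gives Definition \ref{D:MCP} for $A=X$, and hence for every $A$.
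\medskip

{\bf Step 2.} The set $\G$ is non-branching.

Suppose that two of its members agree on an initial interval. They have the same first coordinate $x_t$. If $x_t$ is constant, both are affine, and so they coincide. Otherwise, since $C$ is nowhere dense, $w(x_t)$ is a positive polynomial of degree two on some subinterval of the initial interval. Two curves of the same type that agree there coincide. If the types differ, then $a_tw(x_t)$ is affine there, with $a_t$ affine in $t$. This forces both second coordinates to vanish identically.

Every minimiser in \eqref{E:W2} lifts to $\G$, so $X$ is weakly essentially non-branching.
\medskip

{\bf Step 3.} Marginals with no optimal map.

Choose a component $(b,c)$ such that $C\cap[0,b]$ has positive measure. Let $\mu_0$ and $\mu_1$ be the normalised restrictions of $\mm$ to the parts of $X$ over $C\cap[0,b]$ and over $(b,c)$. The distance from a point $(x,0)$ of the first part to a point $(x',u')$ of the second is $x'-x$.

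Every coupling of the projections of $\mu_0$ and $\mu_1$ to the horizontal axis lifts to a coupling of $\mu_0$ and $\mu_1$. So each minimiser in \eqref{E:W2} projects to the monotone coupling on the line, under which $x$ is a function of $x'$. If the minimiser were induced by a map, then $u'$ would be a function of $x$, and hence of $x'$. Then $\mu_1$ would be concentrated on a graph over $(b,c)$. This is impossible, since $\mu_1$ is absolutely continuous with respect to planar Lebesgue measure.
\end{proof}

\end{document}
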